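\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\eu}{\mathsf e}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cancellation and Donaldson's 4-6 question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give symplectic forms on $4$-manifolds that remain deformation inequivalent after taking the product with \emph{any} closed symplectic manifold. In one family the manifolds are simply connected and the number of forms is arbitrary. In another the forms define homotopic almost complex structures. In the other direction, we prove that two symplectic $4$-manifolds whose products with $(S^2)^k$ are deformation equivalent are related by a homotopy equivalence preserving the Gromov--Witten invariants of all finite covers. The fundamental group is arbitrary, and $(S^2)^k$ may be replaced by any simply-connected symplectic manifold whose quantum cohomology has a field summand. This extends both main theorems of Hirschi and Wang.
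\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Taking the product with $S^2$ erases the difference between smooth structures on a simply-connected $4$-manifold, by \cite{Wa64} and the $h$-cobordism theorem. Donaldson asked whether a product symplectic form remembers this difference, see \cite[\S14.1]{MS17}. Here and below, manifolds are closed and connected, and products carry the product symplectic form.

\medskip
\noindent\textbf{Donaldson's 4-6 question}: \textit{For homeomorphic symplectic $4$-manifolds $X_0$ and $X_1$, is it true that $X_0\times S^2$ is deformation equivalent to $X_1\times S^2$ if and only if $X_0$ is diffeomorphic to $X_1$?}
\medskip

Hirschi and Wang \cite{HW23} disproved the `if'-implication. They showed that certain pairs of forms on one $4$-manifold stay inequivalent after multiplication by $(S^2)^k$, because no diffeomorphism of the product relates their first Chern classes. We show that the implication fails for every choice of second factor, and that it fails even when the Chern classes match.

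\begin{ithm}\label{thm:sc-examples}
For every $N\geq2$ there are infinitely many homeomorphism types of simply-connected smooth $4$-manifolds $X$ with symplectic forms $\omega_1,\dots,\omega_N$ such that the following holds for every symplectic manifold $(Y,\sigma)$ of positive dimension. The forms $\omega_i\oplus\sigma$ are pairwise deformation inequivalent, although the total Chern classes of any two are related by a diffeomorphism of $X\times Y$.
\end{ithm}

\begin{ithm}\label{thm:torus}
There are infinitely many homeomorphism types of aspherical smooth $4$-manifolds $X$ with symplectic forms $\omega_0,\omega_1$ such that
\begin{enumerate}[a)]
\item $\omega_0$ and $\omega_1$ are homotopic through nondegenerate $2$-forms and have $c_1=0$,
\item $\omega_0\oplus\sigma$ and $\omega_1\oplus\sigma$ are deformation inequivalent for every symplectic manifold $(Y,\sigma)$.
\end{enumerate}
\end{ithm}

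Thus the `if'-implication cannot be repaired by requiring the diffeomorphism $X_0\to X_1$ to preserve $c_1$, or even the homotopy class of the almost complex structure.

Towards the `only if'-implication, it is shown in \cite{HW23} that simply-connected $4$-manifolds have the same Gromov--Witten invariants if their products with $(S^2)^k$ are deformation equivalent. We remove the hypothesis on the fundamental group and allow other second factors. Say that a homotopy equivalence $f\colon X_0\to X_1$ \emph{preserves the Gromov--Witten invariants of genus $g$} if
\begin{equation}\label{eq:preserve}
\GW^{X_0}_{g,n,A}(f^*\alpha_1,\dots,f^*\alpha_n)=\GW^{X_1}_{g,n,f_*A}(\alpha_1,\dots,\alpha_n)\quad\text{in }H^*(\Mbar_{g,n};\bQ)
\end{equation}
whenever $2g-2+n>0$, $A\in H_2(X_0;\bZ)$ and $\alpha_i\in H^*(X_1;\bQ)$.

The second factor $Y$ enters through its \emph{quantum Euler class} $\eu_Y$, the image of the diagonal class under quantum multiplication. It is nonzero if $\chi(Y)\neq0$. It is not nilpotent exactly when the quantum cohomology of $Y$ has a field summand (Lemma~\ref{lem:euler}). This holds whenever the quantum cohomology is semisimple, for instance for $(S^2)^k$ and all products of projective spaces.

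\begin{ithm}\label{thm:any-pi1}
Let $X_0,X_1$ be arbitrary symplectic $4$-manifolds, and let $Y$ be a simply-connected symplectic manifold with $\eu_Y$ not nilpotent. Suppose $X_0\times Y$ and $X_1\times Y$ are deformation equivalent. Then there is an orientation-preserving homotopy equivalence $f\colon X_0\to X_1$, with $f^*c_1(X_1)=c_1(X_0)$ modulo torsion, such that $f$ and its lifts to all corresponding finite covers preserve the Gromov--Witten invariants of every genus.
\end{ithm}

\begin{ithm}\label{thm:any-Y}
Let $X_0,X_1$ be simply-connected symplectic $4$-manifolds, and let $Y$ be an arbitrary symplectic manifold. Suppose $X_0\times Y$ and $X_1\times Y$ are deformation equivalent. Then there is an orientation-preserving homeomorphism $f\colon X_0\to X_1$, with $f^*c_1(X_1)=c_1(X_0)$, that preserves the Gromov--Witten invariants of genus $g$ for every $g$ with $\eu_Y^{\,g}\neq0$. This includes $g=0$ for every $Y$, and $g=1$ if $\chi(Y)\neq0$.
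\end{ithm}

As in \cite{HW23}, Taubes' work turns these statements into smooth ones. Write $\mathfrak s_j$ for the canonical spin$^c$ structure of $X_j$.

\begin{icor}\label{cor:sw}
In the situation of Theorem~\ref{thm:any-pi1}, or of Theorem~\ref{thm:any-Y} with $\eu_Y$ not nilpotent, suppose $b_2^+(X_0)\geq2$. Then, for suitable homology orientations,
\[
\SW_{X_0}(\mathfrak s_0+\PD(A))=\SW_{X_1}(\mathfrak s_1+\PD(f_*A))\qquad\text{for all }A\in H_2(X_0;\bZ).
\]
The same holds for corresponding finite covers with $b_2^+\geq2$.
\end{icor}

\begin{icor}\label{cor:applications}
Let $Y$ be a symplectic manifold of positive dimension.
\begin{enumerate}[a)]
\item The smooth manifold $K3\times Y$ has infinitely many pairwise deformation inequivalent symplectic forms.
\end{enumerate}
Suppose in addition that $Y$ is simply connected and $\eu_Y$ is not nilpotent.
\begin{enumerate}[a)]
\setcounter{enumi}{1}
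\item The two homeomorphic symplectic $4$-manifolds with equal Seiberg--Witten invariants constructed in \cite{FS99} have deformation inequivalent products with $Y$.
\item The two forms on the simply-connected manifold of \cite{McT99} remain deformation inequivalent after taking the product with $Y$.
\item If $X_0$ is a rational or ruled surface, possibly blown up, and $X_0\times Y$ is deformation equivalent to $X_1\times Y$, then $X_1$ is diffeomorphic to $X_0$.
\end{enumerate}
\end{icor}

We neither prove nor disprove the `only if'-implication in general. We also do not know a simply-connected example as in Theorem~\ref{thm:torus}.

\subsection{Background}
\begin{definition}
A \emph{deformation equivalence} $\Phi\colon(M_0,\Omega_0)\to(M_1,\Omega_1)$ is a diffeomorphism such that $\Phi^*\Omega_1$ lies in the path component of $\Omega_0$ in the space of symplectic forms.
\end{definition}

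Ruan \cite{Ru94} was the first to distinguish stabilised $4$-manifolds by counting holomorphic curves. Ruan and Tian \cite{RT97} answered Donaldson's question positively for simply-connected elliptic surfaces, and Ionel and Parker \cite{IP99} treated further examples coming from fibred knots.

Inequivalent forms on a single $4$-manifold were found by McMullen and Taubes \cite{McT99}. Smith \cite{Sm00} gave examples distinguished by the divisibility of $c_1$. He deduced that the `if'-implication fails when $S^2$ is replaced by a manifold whose first Chern class is divisible by an integer greater than two. The results of \cite{HW23} cover powers of a Riemann surface and, for a non-simply-connected example, projective spaces. Corollary~\ref{cor:applications}(c) answers a question raised at the end of \cite[\S4]{HW23}; for $Y=(S^2)^k$ it can also be deduced from their theorem on Gromov--Witten invariants.

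In Theorem~\ref{thm:torus} the manifolds are torus bundles over the torus, whose symplectic forms were studied in \cite{Ge92}, and $\omega_1=-\omega_0$. The comparison of a structure with its conjugate is familiar from surfaces of general type \cite{KK02}, where $c_1$ detects the difference.

\subsection{Strategy of proof}
The main difficulty is that a deformation equivalence $X_0\times Y\to X_1\times Y$ may mix the factors. We control this by unique factorisation of the volume polynomial on $H^2$. Unless $X_0$ has the intersection form of $S^2\times S^2$, its second homology is sent entirely to $X_1$ or entirely into $Y$. In the second case we apply the equivalence repeatedly until it reaches $X_1$, as in the classical argument for cancelling a finite set from a bijection. This is done in \S\ref{sec:factors}. The examples follow in \S\ref{sec:sc} and \S\ref{sec:torus}.

In \S\ref{sec:gw} we recover the invariants of $X_j$ from those of $X_j\times Y$. The idea of combining the product formula of \cite{HS22} with a nonzero invariant of $Y$ in $H^0(\Mbar_{g,n})$ comes from \cite{HW23}. Such invariants are governed by the quantum Euler class of Abrams \cite{Ab00}; compare \cite{BP21}. When $X_j$ has odd cohomology, some mixing of the factors remains. We remove it by inserting an idempotent of the quantum cohomology of $Y$ at every marked point.

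\section{From products to factors}\label{sec:factors}

The \emph{volume polynomial} of a symplectic manifold $M$ of dimension $2r$ is $P_M(a)=\langle a^r,[M]\rangle/r!$, where $a\in H^2(M;\bQ)$. It is a nonzero element of the unique factorisation domain $\mathrm{Sym}\,H_2(M;\bQ)$. For $p$ in this ring, let $V(p)$ be the smallest subspace of $H_2(M;\bQ)$ with $p\in\mathrm{Sym}\,V(p)$.

\begin{lemma}\label{lem:sign}
Let $\Phi\colon(M_0,\Omega_0)\to(M_1,\Omega_1)$ be a deformation equivalence and let $p$ divide $P_{M_0}$. Then $\Phi_*p$ divides $P_{M_1}$. The numbers $p([\Omega_0])$ and $(\Phi_*p)([\Omega_1])$ are nonzero and have the same sign.
\end{lemma}

\begin{proof}
We have $\Phi_*P_{M_0}=P_{M_1}$. Along a path of symplectic forms $P_{M_0}$ does not vanish, so neither does $p$.
\end{proof}

\begin{setup}\label{setup}
Let $X_0,X_1$ be symplectic $4$-manifolds with the same Betti numbers, and let
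\[
\Psi\colon M_0=X_0\times Y_0\to M_1=X_1\times Y_1
\]
be a deformation equivalence. Assume that both $X_j$ or both $Y_j$ are simply connected. If $Y_0=Y_1$, the condition on Betti numbers follows from the K\"unneth theorem.

The groups $H_2(M_j)$ and $H^2(M_j)$, with any coefficients, are the direct sums of those of the factors, and $P_{M_j}=P_{X_j}P_{Y_j}$. Restricting $\Psi$ to the factors through a base point and projecting gives maps
\[
f\colon X_0\to X_1,\qquad u\colon X_0\to Y_1,\qquad v\colon Y_0\to X_1,\qquad w\colon Y_0\to Y_1.
\]
On $H_2$ we have $\Psi_*(A,B)=(f_*A+v_*B,\,u_*A+w_*B)$. We call $\Psi$ \emph{aligned} if $\Psi_*H_2(X_0;\bQ)=H_2(X_1;\bQ)$, or equivalently if $u_*$ vanishes on $H_2(X_0;\bQ)$. In that case $\Psi^{-1}$ is aligned too.
\end{setup}

The next three lemmas refer to this setup. Write $\mu_j\in H^4(X_j;\bZ)$ for the orientation class and $H$ for the intersection form of $S^2\times S^2$. We identify classes on a factor with their pullbacks to the product.

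\begin{lemma}\label{lem:dichotomy}
\leavevmode
\begin{enumerate}[a)]
\item If $f_*$ is injective on $H_2(X_0;\bQ)$, then $\Psi$ is aligned.
\item If the intersection form of $X_0$ is not $H$, then either $\Psi$ is aligned or $f_*$ vanishes on $H_2(X_0;\bQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an irreducible factor $p$ of $P_{X_0}$, the polynomial $\Psi_*p$ divides $P_{X_1}$ or $P_{Y_1}$. Hence $\Psi_*V(p)$ lies in $H_2(X_1;\bQ)$ or in $H_2(Y_1;\bQ)$. The spaces $V(p)$ span $H_2(X_0;\bQ)$, since the quadratic form $P_{X_0}$ is nondegenerate. This proves (a), and it proves (b) if $P_{X_0}$ has only one irreducible factor up to scalars.

Otherwise $P_{X_0}$ is a product of two independent linear forms, so the intersection form is indefinite of rank two. If it is not $H$, then $P_{X_0}=\frac12(e_1+e_2)(e_1-e_2)$ for a basis $e_1,e_2$ of $H_2(X_0;\bZ)/\mathrm{torsion}$. Suppose $\Psi_*$ sent the two linear factors to different summands. Projecting $2\Psi_*e_1$ to one summand would show that $\Psi_*(e_1+e_2)$ is divisible by two. This is impossible, as $e_1+e_2$ is primitive.
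\end{proof}

\begin{lemma}\label{lem:aligned}
Suppose $\Psi$ is aligned. Then
\begin{enumerate}[a)]
\item $\Psi^*x=f^*x$ for all $x\in H^{\mathrm{even}}(X_1;\bQ)$,
\item $f$ has degree one and $f^*c_1(X_1)=c_1(X_0)$ modulo torsion,
\item $v_*$ vanishes on $H_2(Y_0;\bZ)$, and $f_*,w_*$ are isomorphisms on $H_2(\,\cdot\,;\bZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in H^2(X_1;\bQ)$ we have $(f^*x+v^*x)^3=\Psi^*(x^3)=0$. The component in $H^4(X_0)\otimes H^2(Y_0)$ is $3(f^*x)^2\times v^*x$, so $v^*x=0$ whenever $(f^*x)^2\neq0$. Such classes $x$ span $H^2(X_1;\bQ)$, because $f^*$ is an isomorphism in degree two. This proves the claim in degree two, and degree four follows by taking products.

(b) By (a), $\Psi^*\mu_1=\deg(f)\mu_0$ rationally. Evaluating on $\Psi^{-1}(X_1\times\{\mathrm{pt}\})$ gives $\deg(f)=\pm1$. Also $\Psi_*P_{X_0}=\deg(f)P_{X_1}$, so $\deg(f)>0$ by Lemma~\ref{lem:sign}. Restricting $\Psi^*c_1(M_1)=c_1(M_0)$ to $X_0$ gives $f^*c_1(X_1)+u^*c_1(Y_1)=c_1(X_0)$, and $u^*c_1(Y_1)$ is torsion.

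(c) By (a), the image of $v_*$ is torsion. It is therefore zero if $X_1$ is simply connected. Suppose instead that $Y_0$ is simply connected. Then $H^2(Y_0;\bZ)$ is torsion-free, so $\Psi^*x=f^*x$ for all $x\in H^2(X_1;\bZ)$. By unimodularity $\mu_1$ is a product of two such classes, so $\Psi^*\mu_1=\mu_0$ integrally. For $x\in H^2(X_1;\bZ/k)$ we obtain
\[
0=\Psi^*(\mu_1\cup x)=\mu_0\times v^*x.
\]
Evaluating on $[X_0]\times B$ shows that every homomorphism $H_2(X_1;\bZ)\to\bZ/k$ kills $v_*B$. As $k$ is arbitrary, $v_*B=0$.

The same argument applies to $\Psi^{-1}$. Hence $\Psi_*$ maps $H_2(Y_0;\bZ)$ onto $H_2(Y_1;\bZ)$. Its restriction is $w_*$, and the induced map of quotients is $f_*$.
\end{proof}

\begin{lemma}\label{lem:into-Y}
Suppose $f_*$ vanishes on $H_2(X_0;\bQ)$. Then $H^2(X_0;\bQ)\subset\Psi^*H^2(Y_1;\bQ)$, and $X_0$ is simply connected.
\end{lemma}

\begin{proof}
Write $a\in H^2(X_0;\bQ)$ as $\Psi^*(x+y)$ with $x\in H^2(X_1;\bQ)$ and $y\in H^2(Y_1;\bQ)$. Restriction to $X_0$ gives $a=u^*y$. If $a^2\neq0$, then $y^2\neq0$. The component $3x\times y^2$ of $(x+y)^3=0$ then shows that $x=0$. Classes with $a^2\neq0$ span, which proves the first claim.

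For the second we may assume that $Y_1$ is simply connected. Let $v'\colon Y_1\to X_0$ be the corresponding component of $\Psi^{-1}$. Then $v'\circ u$ induces the identity on $H_2(X_0;\bQ)$. It therefore has degree one and is surjective on $\pi_1$. Since it factors through $Y_1$, the group $\pi_1(X_0)$ is trivial.
\end{proof}

Given a deformation equivalence $\Phi\colon X_0\times Y\to X_1\times Y$ and $m\geq1$, define $\Phi_m\colon X_0^m\times Y\to X_1^m\times Y$ by
\[
\Phi_m(x_1,\dots,x_m,y_0)=(x_1',\dots,x_m',y_m),\qquad\text{where }(x_i',y_i)=\Phi(x_i,y_{i-1}).
\]
This is a composition of $m$ deformation equivalences. We single out the coordinate $x_1$ of the source and the coordinate $x_m'$ of the target. In this way $\Phi_m$ becomes a map $X_0\times Y_0\to X_1\times Y_1$ with $Y_j=X_j^{m-1}\times Y$.

\begin{proposition}\label{prop:iterate}
If $X_0,X_1$ are simply connected and the intersection form of $X_0$ is not $H$, then $\Phi_m$ is aligned for some $m\geq1$.
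\end{proposition}

\begin{proof}
Let $p$ be an irreducible factor of $P_{X_0}$ and put $p_1=\Phi_*p$. As long as $p_i$ divides $P_Y$, regard it as a factor of $P_{X_0\times Y}$ and put $p_{i+1}=\Phi_*p_i$.

Suppose this never stops. Then $U=\sum_{i\geq1}V(p_i)\subset H_2(Y;\bQ)$ satisfies $\Phi_*U\subset U$, hence $\Phi_*U=U$. Since $\Phi_*V(p)\subset U$, we get $V(p)\subset U$ inside $H_2(X_0\times Y;\bQ)$. This contradicts $0\neq V(p)\subset H_2(X_0;\bQ)$.

So some $p_m$ divides $P_{X_1}$. By construction $\Phi_m$ sends $p$, on the first copy of $X_0$, to $p_m$, on the last copy of $X_1$. By Lemma~\ref{lem:dichotomy}(b), $\Phi_m$ is aligned.
\end{proof}

If $(X,\omega)$ has intersection form $H$, then $H_2(X;\bZ)/\mathrm{torsion}$ has a basis $\ell_1,\ell_2$ with
\[
\ell_i^2=0,\qquad\ell_1\cdot\ell_2=1,\qquad\omega(\ell_i)>0.
\]
It is unique up to order, and we call it the \emph{positive basis}. We have $P_X=\ell_1\ell_2$ as polynomials.

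\begin{proposition}\label{prop:H}
In Setup~\ref{setup}, suppose $Y_0=Y_1$ and both $X_j$ have intersection form $H$. Then their positive bases $\ell_i$ and $\ell_i'$ can be ordered so that $c_1(\ell_i)=c_1(\ell_i')$ for $i=1,2$. If one of these numbers is positive, then $X_0$ and $X_1$ are deformation equivalent.
\end{proposition}

\begin{proof}
For a symplectic manifold $M$, normalise each linear factor $\ell$ of $P_M$ to be a primitive integral class of positive area. By Lemma~\ref{lem:sign}, the collection of integers $c_1(\ell)$, counted with multiplicity, is invariant under deformation equivalence. For $X_j\times Y_j$ it is the union of the collections of the two factors. Cancelling that of $Y_0=Y_1$ proves the first claim.

Suppose $c_1(\ell_1)>0$. Since
\[
c_1^2=2c_1(\ell_1)c_1(\ell_2)\qquad\text{and}\qquad c_1\cdot[\omega]=c_1(\ell_1)\omega(\ell_2)+c_1(\ell_2)\omega(\ell_1),
\]
each $X_j$ satisfies $c_1^2<0$ or $c_1\cdot[\omega]>0$. It is minimal, as its intersection form is even. By \cite{Liu96}, a minimal symplectic $4$-manifold with either property is rational or ruled. Thus $X_j$ is an $S^2$-bundle over a surface, and the bundle is trivial because the form is even. By \cite{LM96}, $X_j$ is symplectomorphic to $\Sigma_j\times S^2$ with a product form. The surfaces $\Sigma_j$ have the same genus, since $b_1(X_0)=b_1(X_1)$.
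\end{proof}

\section{Simply-connected examples}\label{sec:sc}

We deduce Theorem~\ref{thm:sc-examples} from the genus zero case of Theorem~\ref{thm:any-Y}, which is proved independently in \S\ref{sec:gw}. The required diffeomorphisms come from a standard fact.

\begin{lemma}\label{lem:hcob}
Let $X,X'$ be simply-connected smooth oriented $4$-manifolds and let $\dim Y>0$. Every isometry of their intersection forms is induced by a homotopy equivalence $\vartheta\colon X\to X'$ such that $\vartheta\times\mathrm{id}_Y$ is homotopic to a diffeomorphism.
\end{lemma}

\begin{proof}
By \cite{Wa64}, the isometry is induced by a smooth $h$-cobordism $W$. As $W$ is simply connected, the $h$-cobordism $W\times Y$ has zero Whitehead torsion. Its dimension is at least six, so it is trivial by the $s$-cobordism theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc-examples}]
For every $n\geq2$, Smith \cite[Theorem~1.2]{Sm00} constructs a simply-connected oriented $4$-manifold $Z$ with $n$ symplectic forms whose first Chern classes have pairwise different divisibilities. It is a fibre sum of $\bT^4$ with $r\geq4$ copies of $E(1)$, where $r\to\infty$ as $n\to\infty$. In particular, $b_2^+(Z)=2r-1$ and $b_2^-(Z)=10r-1$.

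Take any $n>N$ and choose $N$ of these forms, $\tau_1,\dots,\tau_N$, none of which has primitive first Chern class. Let $\omega_i$ be a small blow-up of $\tau_i$ on $X=Z\#\overline{\bC P^2}$, with exceptional class $E$. Then
\[
c_1(\omega_i)=c_1(\tau_i)-\PD(E).
\]
Varying $n$ gives infinitely many homeomorphism types.

The classes $c_1(\omega_i)$ are primitive and characteristic, and they have the same square. The isometry group of a unimodular lattice with $b^\pm\geq2$ acts transitively on such vectors \cite{Wa62}. Since $c_2(\omega_i)$ is the Euler class, Lemma~\ref{lem:hcob} gives diffeomorphisms of $X\times Y$ relating the total Chern classes.

Suppose $\omega_i\oplus\sigma$ and $\omega_j\oplus\sigma$ are deformation equivalent. Let $f\colon(X,\omega_i)\to(X,\omega_j)$ be the homeomorphism of Theorem~\ref{thm:any-Y} and put $A=f_*E$. Then $A^2=-1$, $\langle c_1(\omega_j),A\rangle=1$, and $A$ has a nonzero invariant of genus zero. For generic $\omega_j$-tame $J$, every nonconstant $J$-holomorphic sphere has positive Chern number. So $A$ is represented by a simple sphere, which is embedded by the adjunction formula.

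In a manifold that is not rational or ruled, distinct exceptional classes are orthogonal \cite{McD92}. If $A\neq E$, we would have $A\in H_2(Z;\bZ)$ and $\langle c_1(\tau_j),A\rangle=1$, contrary to the choice of $\tau_j$. Hence $f_*E=E$ and $f^*c_1(\tau_j)=c_1(\tau_i)$. Comparing divisibilities gives $i=j$.
\end{proof}

\section{Torus bundle examples}\label{sec:torus}

Fix $k\geq3$ and let
\[
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad C=RLR^2L^k=\begin{pmatrix}5k+2&5\\3k+1&3\end{pmatrix}.
\]

\begin{lemma}\label{lem:matrix}
There are no $j\in\bZ$ and $D\in GL_2(\bZ)$ with $\det D=-1$ and $DCD^{-1}=C^j$.
\end{lemma}

\begin{proof}
Comparing traces gives $j=\pm1$. The matrix $C^{-1}$ is conjugate in $SL_2(\bZ)$ to $C^T=R^kL^2RL$. Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ interchanges $R$ and $L$. So $LRL^2R^k$ would be conjugate in $SL_2(\bZ)$ to $RLR^2L^k$ or to $R^kL^2RL$.

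Positive words in $R$ and $L$ are cyclically reduced in $PSL_2(\bZ)=\bZ/2*\bZ/3$, so two of them are conjugate only if they differ by a cyclic permutation. Read cyclically, the first word contains the string $R^kLR$ and the other two do not.
\end{proof}

Let $N$ be the quotient of $\bT^2\times\bR$ by $(p,r)\mapsto(Cp,r-1)$, and let $X=N\times S^1$. With coordinates $(x,y)$ on $\bT^2$ and $t$ on $S^1$, put
\[
\omega_0=dx\wedge dy+dr\wedge dt,\qquad\omega_1=-\omega_0.
\]
The manifold $X$ is aspherical, with $\pi_1(X)=(\bZ^2\rtimes_C\bZ)\times\bZ$. The torsion subgroup of $H_1(X;\bZ)$ has order $|\det(C-I)|=5k+3$, so different $k$ give different homeomorphism types. Let $F\in H_2(X;\bQ)$ be the class of the fibre $\bT^2$.

\begin{lemma}\label{lem:no-flip}
No continuous map $f\colon X\to X$ satisfies $f_*F=-F$.
\end{lemma}

\begin{proof}
The fibre subgroup $\bZ^2$ is the kernel of $\pi_1(X)\to H_1(X;\bQ)$. Hence $f$ acts on it by an integer matrix $D$. As $X$ is aspherical, $f_*F=(\det D)F$. Every element of $\pi_1(X)$ acts on $\bZ^2$ by conjugation as a power of $C$, so $DC=C^jD$ for some $j$. By Lemma~\ref{lem:matrix}, $\det D\neq-1$.
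\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
(a) Choose linear coordinates $\xi,\eta$ on $\bR^2$ with $d\xi\wedge d\eta=dx\wedge dy$ in which $C=\mathrm{diag}(\lambda,\lambda^{-1})$, where $\lambda>1$. The forms $\lambda^rd\xi$, $\lambda^{-r}d\eta$, $dr$, $dt$ descend to a coframe $\theta_1,\dots,\theta_4$ on $X$. The $2$-forms
\[
\cos(\pi s)(\theta_1\wedge\theta_2+\theta_3\wedge\theta_4)+\sin(\pi s)(\theta_1\wedge\theta_3+\theta_4\wedge\theta_2),\qquad s\in[0,1],
\]
are nondegenerate and join $\omega_0$ to $\omega_1$. They have constant coefficients in this coframe, so $c_1=0$.

(b) Let $\beta=[dx\wedge dy]$. Since $C-I$ is invertible over $\bQ$, we have
\[
H^*(X\times Y;\bQ)=\bQ[\beta]/(\beta^2)\otimes H^*(\bT^2_{r,t}\times Y;\bQ).
\]
Hence $P_{X\times Y}=F\cdot P'$ with $V(P')\subset\ker\beta$. Let $\mathcal L$ be the finite set of primitive classes in $H_2(X\times Y;\bZ)/\mathrm{torsion}$ that divide $P_{X\times Y}$ and annihilate all products of two classes of degree one. It contains $\pm F$. Any other element annihilates $\beta$, $[dr\wedge dt]$ and $H^1(X)\otimes H^1(Y)$, so it lies in $H_2(Y;\bQ)$. The forms $\Omega_j=\omega_j\oplus\sigma$ therefore agree on $\mathcal L\setminus\{\pm F\}$.

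Suppose $\Phi$ is a deformation equivalence from $\Omega_0$ to $\Omega_1$. Then $\Phi_*$ permutes $\mathcal L$. Let $m\geq1$ be minimal with $\Phi_*^mF=\pm F$. By Lemma~\ref{lem:sign}, $\Omega_0(\ell)>0$ implies $\Omega_1(\Phi_*\ell)>0$ for $\ell\in\mathcal L$. Applying this to $F,\Phi_*F,\dots,\Phi_*^{m-1}F$ in turn gives $\Omega_1(\Phi_*^mF)>0$, so $\Phi_*^mF=-F$. Restricting $\Phi^m$ to $X\times\{\mathrm{pt}\}$ and projecting to $X$ contradicts Lemma~\ref{lem:no-flip}.
\end{proof}

\section{From higher to four dimensions}\label{sec:gw}

\subsection{Gromov--Witten invariants and the quantum Euler class}
We use the classes
\[
\GW^M_{g,n,A}\colon H^*(M;\bQ)^{\otimes n}\to H^*(\Mbar_{g,n};\bQ)
\]
constructed in \cite{HS22}. They are preserved by deformation equivalences. They vanish if, for some tame almost complex structure, there is no stable map of genus $g$ in class $A$. By \cite{Hir23} they satisfy the axioms of \cite{KM94}. In particular, for homogeneous $\gamma_i$ the class $\GW^M_{g,n,A}(\gamma_1,\dots,\gamma_n)$ has degree
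\begin{equation}\label{eq:degree}
\sum_i|\gamma_i|+(g-1)\dim_\bR M-2c_1(A).
\end{equation}
For $A=0$ it is determined by the cohomology ring, the orientation and the Chern classes. Inserting the unit corresponds to pullback along $\Mbar_{g,n+1}\to\Mbar_{g,n}$, which is injective on rational cohomology. It therefore suffices to prove \eqref{eq:preserve} for $n\geq3$, as we assume from now on.

If $X$ or $Y$ is simply connected, the product formula of \cite{HS22} states that
\begin{multline}\label{eq:product}
\GW^{X\times Y}_{g,n,(A,B)}(\alpha_1\times\beta_1,\dots,\alpha_n\times\beta_n)\\
=\pm\GW^X_{g,n,A}(\alpha_1,\dots,\alpha_n)\cup\GW^Y_{g,n,B}(\beta_1,\dots,\beta_n),
\end{multline}
with the Koszul sign.

Choose a total order on the group $H_2(M;\bQ)$ in which classes of positive area are positive. The series $\sum c_Aq^A$ with $c_A\in\bQ$ and well-ordered support in $H_2(M;\bQ)$ form a field. Let $\Lambda$ be its algebraic closure. Quantum cohomology is $QH(M)=H^*(M;\Lambda)$, with the Poincar\'e pairing $(\cdot,\cdot)$ and the product
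\[
(\gamma_1*\gamma_2,\gamma_3)=\sum_{A\in H_2(M;\bZ)}\GW^M_{0,3,A}(\gamma_1,\gamma_2,\gamma_3)\,q^A.
\]
The quantum Euler class $\eu_M$ is even, and $(\eu_M,\gamma)$ is the supertrace of multiplication by $\gamma$. In particular, $(\eu_M,1)=\chi(M)$. The coefficients of $\eu_M^{\,g}$ are universal expressions in the three-point invariants, so its vanishing does not depend on the choice of $\Lambda$. Restricting to a maximally degenerate curve and applying the Genus reduction and Splitting axioms gives
\begin{equation}\label{eq:tqft}
\sum_A\big[\GW^M_{g,n,A}(\gamma_1,\dots,\gamma_n)\big]_0\,q^A=(\eu_M^{\,g}*\gamma_1*\dots*\gamma_n,1),
\end{equation}
where $[\,\cdot\,]_0$ is the component in $H^0(\Mbar_{g,n};\bQ)=\bQ$.

A \emph{field idempotent} is a nonzero even idempotent $\epsilon$ with $\epsilon*QH(M)=\Lambda\epsilon$. The next lemma is essentially due to Abrams \cite{Ab00}. We include the proof because we allow odd cohomology.

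\begin{lemma}\label{lem:euler}
The following are equivalent: $\eu_M^{\,2}\neq0$; $\eu_M$ is not nilpotent; $QH(M)$ has a field idempotent. A field idempotent $\epsilon$ satisfies $(\eu_M^{\,g}*\epsilon,1)\neq0$ for all $g\geq0$.
\end{lemma}

\begin{proof}
The algebra $QH(M)$ is a finite product of local algebras with residue field $\Lambda$. If $z$ lies in the maximal ideal of a factor, then multiplication by $z*\gamma$ has zero supertrace for every $\gamma$. Hence $\eu_M*z=0$. In a factor of dimension greater than one, the component of $\eu_M$ is therefore not a unit. It lies in the maximal ideal and so has square zero.

In a factor $\Lambda\epsilon$ we have $(\eu_M,\epsilon)=1$. Thus $\eu_M*\epsilon=\kappa\epsilon$ with $\kappa\cdot(\epsilon,1)=1$, and $(\eu_M^{\,g}*\epsilon,1)=\kappa^{g-1}\neq0$.
\end{proof}

In Setup~\ref{setup} we identify $H_2(M_0;\bQ)$ with $H_2(M_1;\bQ)$ by $\Psi_*$, and we use the field $\Lambda$ of $M_0$ throughout. By \eqref{eq:product}, the series defining $QH(X_j)$ and $QH(Y_j)$ are subseries of those defining $QH(M_j)$, so they lie in $\Lambda$. Moreover, $QH(M_j)$ is the graded tensor product $QH(X_j)\otimes_\Lambda QH(Y_j)$, and $\eu_{M_j}=\eu_{X_j}\otimes\eu_{Y_j}$.

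\subsection{Aligned equivalences}

\begin{proposition}\label{prop:transfer}
In Setup~\ref{setup}, suppose that $\Psi$ is aligned and that either
\begin{enumerate}[a)]
\item $X_0,X_1$ are simply connected and $\eu_{Y_0}^{\,g}\neq0$, or
\item $\eu_{Y_0}$ is not nilpotent.
\end{enumerate}
Then $f$ satisfies \eqref{eq:preserve} in genus $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: $w^*\colon QH(Y_1)\to QH(Y_0)$ is an algebra isomorphism preserving the pairing.}
For $\beta\in H^*(Y_1;\bQ)$ we have
\begin{equation}\label{eq:beta}
\Psi^*\beta-w^*\beta\in H^{>0}(X_0)\otimes H^*(Y_0).
\end{equation}
Lemma~\ref{lem:aligned} gives $\Psi^*(\mu_1\times\beta)=\mu_0\times w^*\beta$ and $\Psi_*(0,B)=(0,w_*B)$. Using \eqref{eq:product} twice, together with $\mu_0\cup H^{>0}(X_0)=0$, we find
\begin{align*}
\GW^{Y_1}_{0,3,w_*B}(\beta_1,\beta_2,\beta_3)&=\GW^{M_1}_{0,3,(0,w_*B)}(\mu_1\times\beta_1,\beta_2,\beta_3)\\
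&=\GW^{M_0}_{0,3,(0,B)}(\mu_0\times w^*\beta_1,\Psi^*\beta_2,\Psi^*\beta_3)\\
&=\GW^{Y_0}_{0,3,B}(w^*\beta_1,w^*\beta_2,w^*\beta_3).
\end{align*}
The case $B=0$ shows that $w^*$ preserves the pairing and is injective. It is bijective because $Y_0$ and $Y_1$ have the same Betti numbers. The claim follows, and in particular $w^*\eu_{Y_1}=\eu_{Y_0}$.

\smallskip
\emph{Step 2: there are even classes $\beta_1,\dots,\beta_n\in QH(Y_1)$ such that}
\[
\rho:=(\eu_{Y_1}^{\,g}*\beta_1*\dots*\beta_n,1)\neq0
\]
\emph{and, for all homogeneous $\alpha\in H^*(X_1;\bQ)$,}
\begin{equation}\label{eq:triangular}
\Psi^*(\alpha\times\beta_i)-f^*\alpha\times w^*\beta_i\in H^{>|\alpha|}(X_0)\otimes QH(Y_0).
\end{equation}

In case (a), Lemma~\ref{lem:aligned}(a) and \eqref{eq:beta} give \eqref{eq:triangular} for any $\beta_i$. Choose $\beta_1$ with $(\eu_{Y_1}^{\,g},\beta_1)\neq0$ and let the other classes be $1$.

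In case (b), let every $\beta_i$ be the same field idempotent $\epsilon\in QH(Y_1)$. Then $\rho\neq0$ by Lemma~\ref{lem:euler}. Let $\circ$ be the product on $H^*(M_j;\Lambda)$ defined like $*$, but using only classes $(0,B)$. The resulting algebra is $H^*(X_j)\otimes QH(Y_j)$, with the cup product on the first factor. By Lemma~\ref{lem:aligned}(c), $\Psi^*$ respects $\circ$. Thus $\Psi^*\epsilon$ and $w^*\epsilon$ are central idempotents for $\circ$. By \eqref{eq:beta} they agree modulo a nilpotent ideal, so they are equal.

Now write
\[
\Psi^*\alpha=f^*\alpha+\sum_kx_k\times y_k,
\]
where the $x_k$ form a homogeneous basis of $H^*(X_0;\bQ)$ and $y_k\in H^{>0}(Y_0;\bQ)$. The operators $\alpha\circ{}$ and $\alpha\cup{}$ coincide on $H^*(M_1;\Lambda)$, so the same is true for $\Psi^*\alpha$ on $H^*(M_0;\Lambda)$. Applying this to classes from $Y_0$ gives $y_k*\gamma=y_k\cup\gamma$ for all $\gamma\in QH(Y_0)$. Hence $y_k$ is nilpotent in $QH(Y_0)$. As $w^*\epsilon$ is a field idempotent, $y_k*w^*\epsilon=0$. Therefore
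\[
\Psi^*(\alpha\times\epsilon)=\Psi^*\alpha\circ w^*\epsilon=f^*\alpha\times w^*\epsilon,
\]
which implies \eqref{eq:triangular}.

\smallskip
\emph{Step 3: comparison of the lowest degree terms.}
Fix $A_0\in H_2(X_0;\bZ)$ and put $A_1=f_*A_0$. Consider the $\Lambda$-multilinear maps
\[
G_j=\sum_{B\in H_2(Y_j;\bZ)}\GW^{M_j}_{g,n,(A_j,B)}\,q^B\colon H^*(M_j;\Lambda)^{\otimes n}\to H^*(\Mbar_{g,n};\Lambda).
\]
The series $G_0$ is defined over $\Lambda$ by Gromov compactness. By Lemma~\ref{lem:aligned}(c), $\Psi_*$ maps the classes in the first sum bijectively onto those in the second, by $(A_0,B)\mapsto(A_1,u_*A_0+w_*B)$. The weights agree because $u_*A_0$ is torsion. Hence $G_1=G_0\circ(\Psi^*)^{\otimes n}$.

Let $\alpha_1,\dots,\alpha_n\in H^*(X_1;\bQ)$ be homogeneous. By \eqref{eq:degree} and Lemma~\ref{lem:aligned}(b), the two sides of \eqref{eq:preserve} for $A=A_0$ have the same degree $\delta$. By \eqref{eq:product} and \eqref{eq:tqft}, the component of degree $\delta$ of $G_1(\alpha_1\times\beta_1,\dots,\alpha_n\times\beta_n)$ is
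\[
\rho\cdot\GW^{X_1}_{g,n,A_1}(\alpha_1,\dots,\alpha_n).
\]
We compute the same component using $G_0$, expanding each insertion by \eqref{eq:triangular}. In any term containing an error, the factor $\GW^{X_0}$ in \eqref{eq:product} has degree greater than $\delta$, so the term does not contribute. By Step~1 the remaining term contributes
\[
\rho\cdot\GW^{X_0}_{g,n,A_0}(f^*\alpha_1,\dots,f^*\alpha_n).
\]
Dividing by $\rho$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:any-pi1} and \ref{thm:any-Y}}
Two further lemmas deal with equivalences that are not known to be aligned.

\begin{lemma}\label{lem:projective}
In Setup~\ref{setup}, suppose that $\eu_{Y_1}$ is not nilpotent.
\begin{enumerate}[a)]
\item If $f_*$ vanishes on $H_2(X_0;\bQ)$, then $\eu_{X_0}$ is not nilpotent.
\item If the quantum product of $X_0$ is the cup product, then $H^2(X_0;\bQ)\cap\Psi^*H^2(Y_1;\bQ)=0$.
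\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon\in QH(Y_1)$ be a field idempotent and put $Q=\Psi^*\epsilon*QH(M_0)$. This is a nonzero direct summand of the free $QH(X_0)$-module $QH(M_0)$, so it is projective. Every class in $\Psi^*H^*(Y_1;\bQ)$ acts on $Q$ by a scalar.

(a) By Lemma~\ref{lem:into-Y}, $X_0$ is simply connected and $H^2(X_0;\bQ)\subset\Psi^*H^2(Y_1;\bQ)$. Taking cup products gives $H^*(X_0;\bQ)\subset\Psi^*H^*(Y_1;\bQ)$. Thus $QH(X_0)$ acts on $Q$ through a homomorphism $QH(X_0)\to\Lambda$. The corresponding one-dimensional module is a summand of $Q$, hence projective. So the homomorphism splits as a map of modules, and the image of $1$ under a splitting is a field idempotent.

(b) The ring $QH(X_0)$ is local, so $Q$ is free and in particular faithful. A class in the intersection is nilpotent and acts by a scalar. It therefore acts by zero and must vanish.
\end{proof}

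\begin{lemma}\label{lem:H}
In Setup~\ref{setup}, suppose $X_0$ has intersection form $H$ and $c_1(\ell_i)\leq0$ for both elements of its positive basis.
\begin{enumerate}[a)]
\item The invariants of $X_0$ of genus zero vanish in all nonzero classes. If $X_0$ is simply connected, so do those of genus one.
\item If $\eu_{Y_1}$ is not nilpotent, then $\Psi$ is aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For generic tame $J$, a simple $J$-holomorphic curve of genus $h$ in class $A$ satisfies $c_1(A)\geq1-h$. The adjunction inequality gives $A^2\geq c_1(A)+2h-2\geq-1$, and so $A^2\geq0$ because the form is even. As $A$ has positive area, it equals $a_1\ell_1+a_2\ell_2$ modulo torsion, with $a_i\geq0$ not both zero. Hence $c_1(A)\leq0$ and $h\geq1$.

If $X_0$ is simply connected, then $2c_1(\ell_1)c_1(\ell_2)=c_1^2=8$. Both numbers $c_1(\ell_i)$ are then negative, so $c_1(A)<0$ and $h\geq2$. The claim follows, since a nonconstant stable map of genus $g$ has a component covering a simple curve of genus at most $g$.

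(b) Each $\Psi_*\ell_i$ divides $P_{X_1}$ or $P_{Y_1}$. Suppose $\Psi_*\ell_i\in H_2(Y_1;\bQ)$. Take $a\in H^2(X_0;\bQ)$ with $a^2=0$ and $a(\ell_i)=1$, and write $a=\Psi^*(x+y)$ with $x\in H^2(X_1;\bQ)$ and $y\in H^2(Y_1;\bQ)$. Then $y(\Psi_*\ell_i)=1$, while $a^2=0$ gives $x\times y=0$. So $x=0$, which contradicts (a) and Lemma~\ref{lem:projective}(b).
\end{proof}

In both proofs below, $\Phi\colon X_0\times Y\to X_1\times Y$ is a deformation equivalence. We may assume that $X_0$ and $X_1$ are not themselves deformation equivalent, as otherwise there is nothing to prove. The conclusions are symmetric in $X_0$ and $X_1$. So we may also assume that either the form of $X_0$ is not $H$, or both forms are $H$. In the latter case Proposition~\ref{prop:H} gives $c_1(\ell_i)=c_1(\ell_i')\leq0$.

\begin{proof}[Proof of Theorem~\ref{thm:any-Y}]
By \cite{Fr82}, every isometry $H_2(X_0;\bZ)\to H_2(X_1;\bZ)$ is induced by an orientation-preserving homeomorphism. It suffices to find an isometry with the required properties.

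Suppose the form of $X_0$ is not $H$. By Proposition~\ref{prop:iterate} there is a least $m$ for which $\Phi_m$ is aligned. By Lemma~\ref{lem:aligned}, the associated map $X_0\to X_1$ induces an isometry preserving $c_1$. Let $\eu_Y^{\,g}\neq0$. To apply Proposition~\ref{prop:transfer}(a) we need
\[
\eu_{Y_0}^{\,g}=(\eu_{X_0}^{\,g})^{\otimes(m-1)}\otimes\eu_Y^{\,g}\neq0.
\]
This is clear if $m=1$. It holds for $g\leq1$ because $\chi(X_0)>0$. If $m>1$ and $g\geq2$, then $\Phi$ is not aligned and $\eu_Y$ is not nilpotent. Lemmas~\ref{lem:dichotomy}(b) and \ref{lem:projective}(a), applied to $\Phi$, show that $\eu_{X_0}$ is not nilpotent, as required.

Suppose both forms are $H$. If $\eu_Y$ is not nilpotent, then $\Phi$ is aligned by Lemma~\ref{lem:H}(b), and we conclude by Lemma~\ref{lem:aligned} and Proposition~\ref{prop:transfer}. Otherwise $\eu_Y^{\,2}=0$ and only $g\leq1$ needs to be considered. The isometry $\ell_i\mapsto\ell_i'$ preserves the Chern classes, hence the invariants in class zero. Those in nonzero classes vanish on both sides, by Lemma~\ref{lem:H}(a) applied to $\Phi$ and $\Phi^{-1}$.
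\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any-pi1}]
Let $f\colon X_0\to X_1$ be the map associated to $\Phi$. It induces an isomorphism of fundamental groups, since $Y$ is simply connected. By Theorem~\ref{thm:any-Y} we may assume that $\pi=\pi_1(X_0)$ is nontrivial. Then $\Phi$ is aligned. If the form of $X_0$ is not $H$, this follows from Lemmas~\ref{lem:dichotomy}(b) and \ref{lem:into-Y}. If both forms are $H$, it is Lemma~\ref{lem:H}(b).

By Lemma~\ref{lem:aligned}, $f$ has degree one, preserves $c_1$ modulo torsion and is an isomorphism on $H_2(\,\cdot\,;\bZ)$. By Proposition~\ref{prop:transfer}(b) it satisfies \eqref{eq:preserve} in every genus.

A standard argument shows that $f$ is a homotopy equivalence; compare \cite[Chapter~3]{Hil02}. By \cite[Lemmas~2.2 and~2.3]{Wa99}, $f$ is surjective on homology with $\bZ[\pi]$-coefficients. The kernel $K$ is concentrated in degree two, and it is finitely generated and stably free. The group $K\otimes_{\bZ[\pi]}\bZ$ is the kernel of $f_*$ on $H_2(X_0;\bZ)$, which is zero. Hence $K\oplus\bZ[\pi]^r\cong\bZ[\pi]^r$ for some $r$. By Kaplansky's theorem, a surjective endomorphism of $\bZ[\pi]^r$ is injective, so $K=0$. Whitehead's theorem now applies.

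Finally, let $\tilde f\colon\tilde X_0\to\tilde X_1$ be a lift of $f$ to corresponding finite covers. It is the map associated to a lift $\tilde\Phi\colon\tilde X_0\times Y\to\tilde X_1\times Y$ of $\Phi$. The path of symplectic forms lifts too, so $\tilde\Phi$ is a deformation equivalence. Since $\tilde f$ is a homotopy equivalence, $\tilde\Phi$ is aligned by Lemma~\ref{lem:dichotomy}(a). Proposition~\ref{prop:transfer}(b) completes the proof.
\end{proof}

\begin{remark}
Without a hypothesis on $Y$, the invariants of $X$ can disappear in the product. Let $X$ be a quintic surface and $Y$ a surface of genus two, each with symplectic class $-c_1$. Then $\eu_Y\neq0=\eu_Y^{\,2}$. A simple holomorphic curve in $X\times Y$ has index $2c_1(A)<0$, so for generic $J$ there are no nonconstant closed curves at all. Yet $X$ has a nonzero invariant of genus six in its canonical class \cite{Ta00}. We do not know whether the conclusion of Theorem~\ref{thm:any-Y} nevertheless holds in every genus for such $Y$.
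\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sw}]
We use the same comparisons as \cite{HW23}. For $b_2^+\geq2$, Taubes \cite{Ta00} identifies $\SW_X(\mathfrak s+\PD(A))$ with his curve count $\mathrm{Gr}_X(A)$. Ionel and Parker \cite{IP97} express $\mathrm{Gr}_X$ by a universal formula in the Ruan--Tian invariants, the intersection form and $c_1$. In dimension four, the Ruan--Tian invariants agree with those used here \cite[\S6]{Hir23}. All these data are preserved by $f$ and its lifts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
(a) Knot surgery on $K3$ with a fibred knot of genus $h\geq1$ gives a symplectic manifold homeomorphic to $K3$ whose first Chern class has divisibility $2h$ \cite{FS98}. By Lemma~\ref{lem:hcob}, its product with $Y$ is diffeomorphic to $K3\times Y$. By Theorem~\ref{thm:any-Y}, different values of $h$ give inequivalent forms.

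(b) These manifolds have fundamental group $\bZ/105$. The computation in \cite[\S5]{FS99} shows that no homotopy equivalence can match both their Seiberg--Witten polynomials, taken modulo torsion classes, and those of their universal covers. It is stated there for diffeomorphisms, but uses only the induced maps on homology. Now apply Theorem~\ref{thm:any-pi1} and Corollary~\ref{cor:sw}.

(c) By \cite{McT99}, the two first Chern classes are vertices of different valence of the convex hull of the Seiberg--Witten basic classes. If the products were equivalent, Corollary~\ref{cor:sw} would give a linear automorphism of this polytope taking one vertex to the other.

(d) The manifold $X_0$ has a nonzero invariant of genus zero, in a nonzero class, with a point insertion. By Theorem~\ref{thm:any-pi1} so does $X_1$. For generic $J$ there is then a $J$-holomorphic sphere through every point of $X_1$, and hence a simple sphere with $c_1\geq2$. By \cite{McD92}, $X_1$ is a rational or ruled surface, possibly blown up. Such a surface is determined up to diffeomorphism by $b_1$, $b_2$ and the parity of its intersection form, and these agree with those of $X_0$.
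\end{proof}

\end{document}
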